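\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=2.7cm, bottom=2.7cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exm}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{con}[defn]{Construction}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sk}{\mathrm{Sk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cob}{\mathsf{Cob}}
\newcommand{\hcob}{\mathsf{HCob}}
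\newcommand{\AFK}{\mathsf{AFK}}
\newcommand{\mor}{\mathsf{Mor}(\kk\mathsf{Cat})}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Bun}{\mathcal{B}}

\begin{document}
\title{The extendability of surface skein TQFTs and their invariants of 4-dimensional 2-handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative Frobenius algebra $A$ over a commutative ring, we determine how far Goertz's surface skein TQFT $\AFK_A$ extends to dimension 4. It extends to 2-handlebodies if and only if $A$ is strongly separable, to 3-handlebodies if and only if $A$ has rank one, and to all 4-manifolds if and only if moreover 2 is invertible. The proof identifies the theory of a strongly separable algebra of rank $N$, after a change of scalars, with Dijkgraaf--Witten theory for the free product of $N$ copies of $\ZZ/2$. This computes the skein modules of all compact oriented 3-manifolds and the invariants of all 2-handlebodies. The latter depend only on the Euler characteristic and on fundamental groups, so they cannot distinguish 2-equivalence from diffeomorphism. Finally, we give a closed formula for the Kirby color of every strongly separable algebra.
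\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The surface skein modules of Asaeda--Frohman \cite{AF} and Kaiser \cite{Kai09} turn the local relations of Bar-Natan's cobordism category \cite{BN} into invariants of 3-manifolds. Their input is a commutative Frobenius algebra $A$ over a commutative ring $\kk$. Goertz \cite{Goe} assembled these modules into a symmetric monoidal functor of bicategories
\[
\AFK_A\colon \cob^{\mathrm{vop}}_{2,3,3+\varepsilon}\to \mor
\]
and, following Walker \cite{Wal}, studied its extension to dimension 4 one handle index at a time. We say that $\AFK_A$ \emph{extends to $k$-handlebodies} if it extends to the bicategory $\cob_{2,3,3+k/4}$. The 2-morphisms there are 4-dimensional cobordisms built from handles of index $\leq k$, up to \emph{$k$-equivalence}, that is, up to slides and cancellations of such handles.
\smallskip

The following is shown in \cite{Goe}. The theory always extends to 1-handlebodies. For 2-handlebodies it is necessary that $A$ be \emph{strongly separable}, meaning that the handle element $H=m\circ\Delta(1)$ is invertible. If $A$ has rank one and $2\in\kk^\times$, the theory extends to all 4-manifolds. For the equivariant Lee algebra $A_\alpha=K[\alpha^{\pm1}][x]/(x^2-\alpha)$, where $K$ is a field with $2\in K^\times$, it extends to 2-handlebodies and not to 3-handlebodies. Parts of the calculation for $A_\alpha$ are sketched there for two families of higher rank. The purpose of this paper is to settle the extension problem for all $A$, $\kk$ and $k$, and to determine exactly what the resulting invariants detect.

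\subsection{The classification of extensions}

\begin{thmx}[Theorem \ref{thm:classification}]\label{thmx:A}
Let $A$ be a commutative Frobenius algebra over a commutative ring $\kk$.
\begin{enumerate}[(i)]
\item $\AFK_A$ extends to 2-handlebodies if and only if $A$ is strongly separable.
\item $\AFK_A$ extends to 3-handlebodies if and only if $A$ has rank one.
\item $\AFK_A$ extends to all 4-dimensional cobordisms if and only if $A$ has rank one and $2\in\kk^\times$.
\end{enumerate}
Whenever extensions exist, they are in bijection with $\kk^\times$ via the value $\lambda$ of $B^4$ on the empty skein.
\end{thmx}

The necessity in (i) and the existence in (iii) are due to Goertz. Part (ii) confirms the expectation in \cite[Remark 3.14]{Goe}, with no exceptions. Examples of each level of extendability are listed below.
\begin{center}
\begin{tabular}{c||c|c|c|c}
$A$ & $\kk[x]/(x^2)$ & $\kk[x]/(p)$, $p$ monic, $\deg p\geq2$, $\mathrm{disc}(p)\in\kk^\times$ & $\kk=\ZZ$ & $\kk=\ZZ[\frac12]$\\
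\hline
largest $k$ & 1 & 2 & 3 & 4
\end{tabular}
\end{center}

\subsection{Surface skein theory as a gauge theory}
After a faithfully flat change of scalars, a strongly separable algebra of rank $N$ becomes \emph{split}: it has a basis of orthogonal idempotents $e_1,\dots,e_N$. Put $u_i=\varepsilon(e_i)$. The skein modules are then spanned by \emph{colored surfaces} $S=S_1\sqcup\dots\sqcup S_N$, where the components of $S_i$ are decorated by $e_i$. Reading off the colors crossed by a loop defines a homomorphism $\rho_S$ from the fundamental group to
\[
G_N=\langle s_1,\dots,s_N\mid s_1^2=\dots=s_N^2=1\rangle=\ZZ/2*\dots*\ZZ/2 .
\]
Up to an invertible scalar, this is all that the skein relations remember.

\begin{thmx}[Theorem \ref{thm:basis}]\label{thmx:B}
Let $A$ be split of rank $N$ and let $M$ be a closed connected oriented 3-manifold. Then $\Sk_A(M)$ is free, with a basis indexed via $S\mapsto\rho_S$ by the conjugacy classes of homomorphisms $\pi_1(M)\to G_N$. If $M$ has boundary, a basis is indexed by $G_N$-bundles relative to the boundary.
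\end{thmx}

This explains Theorem~\ref{thmx:A}. For $N\geq2$ the group $G_N$ is infinite, so the Dijkgraaf--Witten sum over bundles on a 4-manifold is in general not defined. But a bundle on the boundary of a 2-handlebody has at most one extension to the interior, and then the sum has at most one term. We write $Z_\lambda$ for the extension with parameter $\lambda$.

\begin{thmx}[Theorem \ref{thm:invariant}]\label{thmx:C}
Let $A$ be strongly separable of rank $N$, and let $W$ be a connected 4-dimensional 2-handlebody. After splitting $A$, the functional $Z_\lambda(W)\colon\Sk_A(\partial W)\to\kk$ is given on colored surfaces by
\[
Z_\lambda(W)[S]=\begin{cases}\lambda^{\chi(W)}\prod_{i=1}^N u_i^{\chi(S_i)/2}&\text{if $\rho_S$ factors through $\pi_1(W)$,}\\ 0&\text{otherwise.}\end{cases}
\]
In particular, it depends on $W$ only through $\chi(W)$ and the kernel of $\pi_1(\partial W)\to\pi_1(W)$.
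\end{thmx}

Theories that extend to 2-handles but not to 3-handles are candidates for detecting diffeomorphic 2-handlebodies that are not 2-equivalent, in analogy with the Andrews--Curtis conjecture \cite[Remark 3.2]{Goe}. By Theorem~\ref{thmx:C}, no extension of any $\AFK_A$ can do this. In fact our construction uses no handle decomposition. It applies to every cobordism $W\colon M\to M'$ with $H_0(W,M';\ZZ/2)=H_1(W,M';\ZZ/2)=0$.

\begin{rmk}
For $N=1$, Theorem~\ref{thmx:B} is the description by $H_2(M;\ZZ/2)$ in \cite[Section 4]{AF} and \cite{Kai09}, and Goertz observed that the invariant of closed 4-manifolds is that of Dijkgraaf--Witten theory for $\ZZ/2$ \cite[Proposition 3.19]{Goe}. Presentations and examples in higher rank can be found in \cite{AF,BD,Kai22,Goe}. Coloring by idempotents goes back to Lee \cite{Lee} and Bar-Natan--Morrison \cite{BM}, and is applied to skein lasagna modules in \cite{MWW}. Our state sum is the one of Dijkgraaf--Witten and Freed--Quinn \cite{DW,FQ}. Goertz also mentions a possibly related unpublished example of Walker, which we have not seen.
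\end{rmk}

\subsection{A Kirby color for every strongly separable algebra}
The 2-handle map is encoded by elements $\omega_n\in A^{\otimes n}$, which form the \emph{Kirby color}. Goertz computed them for $A_\alpha$. Let $E_{ab}\in A^{\otimes n}$ be the separability idempotent $\Delta(H^{-1})$ placed in the tensor factors $a$ and $b$. For $B=\{b_1<\dots<b_r\}$ put $E_B=E_{b_1b_2}E_{b_2b_3}\cdots E_{b_{r-1}b_r}$.

\begin{thmx}[Theorem \ref{thm:kirby}]\label{thmx:D}
The Kirby color of a strongly separable commutative Frobenius algebra is
\[
\omega_n=\sum_{\pi}\ \prod_{B\in\pi}(-1)^{|B|/2-1}\,C_{|B|/2-1}\,E_B ,
\]
where $\pi$ runs over the noncrossing partitions of $\{1,\dots,n\}$ into blocks of even size, and $C_j=\frac1{j+1}\binom{2j}{j}$. If $A$ is split, this is the sum of all $e_{i_1}\otimes\dots\otimes e_{i_n}$ with $s_{i_1}\cdots s_{i_n}=1$ in $G_N$.
\end{thmx}

\subsection*{Conventions}
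Manifolds are smooth and compact, and $I=[0,1]$. Ambient manifolds are oriented, and we omit orientation reversals from the notation. Embedded hypersurfaces may be non-orientable and one-sided. They are taken to be products near boundaries and corners. The ring $\kk$ is commutative and nonzero.

\section{Surface skein modules from strongly separable Frobenius algebras}
In this section we reduce strongly separable algebras to split ones, and then describe the skein modules of a split algebra in terms of bundles.

\subsection{Frobenius algebras and change of scalars}
Let $A=(A,m,\eta,\Delta,\varepsilon)$ be a commutative Frobenius algebra over $\kk$. As in \cite{Goe}, the unit $\eta$ is assumed injective. Since $\Delta(1)$ is a copairing for $\varepsilon\circ m$, the module $A$ is finitely generated and projective. Its rank is at least one at every prime. By Nakayama's lemma, $A$ has rank one if and only if $\eta$ is an isomorphism. The ring $\kk$ is a finite product of rings over each of which the rank is constant, and all constructions below decompose accordingly.

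\begin{defn}[Skein module]\label{def:skein}
Let $M$ be a 3-manifold and $c\subset\partial M$ a closed 1-manifold. Form $\bigoplus_S A^{\otimes\pi_0(S)}$, where $S$ runs over the properly embedded surfaces in $M$ with $\partial S=c$. The module $\Sk_A(M,c)$ is its quotient by the following relations.
\begin{itemize}
\item (Isotopy) Decorated surfaces that are isotopic relative to $\partial M$ are equal.
\item (Sphere) A sphere with decoration $a$ that bounds a ball can be replaced by the scalar $\varepsilon(a)$.
\item (Neck-cutting) Let $D$ be a disk with $D\cap S=\partial D$ on a component with decoration $a$. Then $S$ equals its compression along $D$, with $\Delta(a)$ placed on the two new disks. Decorations on a common component are multiplied.
\end{itemize}
\end{defn}

Decorated disks give an isomorphism $A^{\otimes\pi_0(c)}\cong\Sk_A(B^3,c)$, and there is an isomorphism $\ev\colon\Sk_A(S^3)\to\kk$ with $\ev(\emptyset)=1$; see \cite[Corollary 5.3]{Kai09} and \cite[Example 2.15]{Goe}. We write $x\cup y$ for the gluing of skeins along a common part of their boundary.

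The functor $\AFK_A$ of \cite[Construction 2.32]{Goe} sends a closed surface $\Sigma$ to the linear category of closed 1-manifolds in $\Sigma$ and skeins in $\Sigma\times I$. It sends a cobordism $M$ to the bimodule $c\mapsto\Sk_A(M,c)$, and a diffeomorphism $\varphi$ to $\varphi^{-1}_*$. Its structure isomorphisms are given by gluing of skeins.

\begin{lem}\label{lem:basechange}
For every ring map $\kk\to\kk'$ there are isomorphisms $\Sk_A(M,c)\otimes_\kk\kk'\cong\Sk_{A\otimes\kk'}(M,c)$, compatible with gluing and with diffeomorphisms.
\end{lem}
\begin{proof}
Definition~\ref{def:skein} presents $\Sk_A(M,c)$ as the cokernel of a map between direct sums of tensor powers of $A$. This map is assembled from permutations, $\varepsilon$, $\Delta$ and $m$. Such a presentation commutes with $-\otimes_\kk\kk'$.
\end{proof}

In \cite{Goe} the algebra $A$ is taken to be free. This is not needed to define $\AFK_A$: by Lemma~\ref{lem:basechange}, the invertibility of the gluing maps can be checked after localization, where $A$ is free.

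\begin{defn}
A \emph{splitting} of $A$ is a $\kk$-basis $e_1,\dots,e_N$ of orthogonal idempotents. We call $A$ \emph{split} if it is equipped with a splitting.
\end{defn}
In this case $1=\sum_ie_i$, and the scalars $u_i=\varepsilon(e_i)$ are units because $\varepsilon\circ m$ is perfect. We have
\begin{equation}\label{eq:split}
\Delta(e_i)=u_i^{-1}e_i\otimes e_i,\qquad H=\sum_iu_i^{-1}e_i,\qquad \Delta(H^{-1})=\sum_ie_i\otimes e_i .
\end{equation}
The next lemma is the standard local triviality of finite \'etale algebras.

\begin{lem}\label{lem:splitting}
If $A$ is strongly separable of constant rank $N$, there is a faithfully flat map $\kk\to\kk'$ such that $A\otimes\kk'$ has a splitting.
\end{lem}
\begin{proof}
The element $E=\Delta(H^{-1})$ satisfies $m(E)=1$ and $(a\otimes1)E=(1\otimes a)E$ for all $a\in A$. We prove the claim for every commutative algebra that is projective of rank $N\geq1$ and has such an element. The case $N=1$ is clear. In general, $E$ is an idempotent and $m$ maps $E(A\otimes A)$ isomorphically to $A$. Hence $A\otimes A\cong A\times A'$ as algebras over the first factor $A$. Here $A'$ is projective of rank $N-1$ over $A$, and it inherits an element with the two properties above. Since $\kk\to A$ is faithfully flat, we conclude by induction.
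\end{proof}

\subsection{Colored hypersurfaces and bundles}
Fix $N\geq1$ and write $G=G_N$. By a \emph{bundle} we mean a principal $G$-bundle. A \emph{colored hypersurface} in a manifold $Y$ is a properly embedded submanifold $V$ of codimension one with a map $\pi_0(V)\to\{1,\dots,N\}$. We write $V_i$ for the part of color $i$.

\begin{con}[The bundle of a colored hypersurface]
Cut $Y$ open along $V$ to obtain a manifold $Y|V$. Its new boundary is a double cover of $V$, with covering involution $\tau$. Define
\[
P_V=\bigl(G\times (Y|V)\bigr)\big/\bigl((g,y)\sim(gs_i,\tau y)\ \text{ for $y$ above $V_i$}\bigr).
\]
Since $s_i^2=1$, this is a bundle on $Y$, with $G$ acting from the left. A loop that crosses the colors $i_1,\dots,i_n$ in this order has holonomy $s_{i_1}\cdots s_{i_n}$. We denote the holonomy homomorphism by $\rho_V$. The construction commutes with restriction to submanifolds transverse to $V$, and with gluing.
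\end{con}

The following is the Pontryagin--Thom construction for the classifying space $\bigvee_N\mathbb{R}P^\infty$ of $G$. We include a direct proof.

\begin{lem}\label{lem:realize}
Let $Q$ be a bundle on an $n$-manifold $Y$, let $U\subset\partial Y$ be a colored hypersurface, and let $\phi\colon P_U\to Q|_{\partial Y}$ be an isomorphism. Then there is a colored hypersurface $V\subset Y$ with $\partial V=U$ such that $\phi$ extends to an isomorphism $P_V\to Q$.
\end{lem}
\begin{proof}
Build $Y$ from a collar of $\partial Y$ by attaching handles. On the collar take $U\times I$. Suppose that the hypersurface and the isomorphism have been constructed up to the attachment of a handle $B^j\times B^{n-j}$. By transversality and an isotopy fixed near $\partial Y$, we may assume that the hypersurface meets the attaching region in $T\times B^{n-j}$, for a colored hypersurface $T\subset S^{j-1}$. The isomorphism is carried along the isotopy by homotopy lifting. It suffices to find a colored hypersurface $F\subset B^j$ with $\partial F=T$ such that the given isomorphism $P_T\cong Q|_{S^{j-1}}$ extends to $P_F\cong Q|_{B^j}$. We then add $F\times B^{n-j}$.

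For $j=0$ take $F=\emptyset$. For $j=1$ the bundle $Q$ is trivialized at the two ends of $B^1$, and parallel transport is an element of $G$. Let $F$ be a sequence of colored points that spells this element.

For $j\geq2$ any $F$ with $\partial F=T$ will do, because bundles on $B^j$ are trivial and $S^{j-1}$ is connected. If $j=2$, the word spelled by $T$ is trivial in $G$, since $Q$ extends over $B^2$. It can therefore be reduced to the empty word by deleting pairs of adjacent equal letters. The deleted pairs are the endpoints of disjoint arcs in $B^2$, and these arcs form $F$.

If $j\geq3$, choose a point $\infty\in S^{j-1}\setminus T$. Each component of $T$ separates $S^{j-1}$, so it bounds a compact region not containing $\infty$. Any two of these regions are disjoint or nested. Push their interiors into $B^j$, each region further than those it contains, and color each like its boundary. The results are disjoint and form $F$.
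\end{proof}

\begin{defn}
Let $M$ be a 3-manifold and $c\subset\partial M$ a closed 1-manifold. Consider triples consisting of a coloring of $c$, a bundle $P$ on $M$, and an isomorphism $P_c\cong P|_{\partial M}$. Two triples are isomorphic if the colorings agree and the bundles are isomorphic compatibly with their identifications with $P_c$. We write $\Bun_N(M,c)$ for the set of isomorphism classes.
\end{defn}

\begin{prop}\label{prop:moves}
Every element of $\Bun_N(M,c)$ is of the form $[P_S]$ for a colored surface $S$ with boundary $c$. We have $[P_S]=[P_{S'}]$ if and only if $S$ and $S'$ are related by the following color-preserving moves and their inverses: isotopy relative to $\partial M$, deletion of a sphere that bounds a ball, and compression along a disk.
\end{prop}
\begin{proof}
The first statement is Lemma~\ref{lem:realize}. An isotopy preserves $[P_S]$ by homotopy lifting. The other two moves change $S$ only inside a ball in the interior of $M$. The two bundles agree outside this ball, and the identification extends over the ball because its boundary is connected.

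Conversely, suppose that $P_S\cong P_{S'}$ relative to the boundary. This isomorphism identifies the restriction of $P_S\times I$ to $\partial(M\times I)$ with the bundle of
\[
U=(S\times\{0\})\cup(c\times I)\cup(S'\times\{1\}).
\]
By Lemma~\ref{lem:realize}, $U$ bounds a colored hypersurface $V\subset M\times I$. After a small perturbation in the interior, the projection $V\to I$ is a Morse function with distinct critical values. Between critical values, the level surfaces change by an isotopy relative to $\partial M$. Near a critical point, $V$ is the graph of a Morse function on a ball in $M$. The level surfaces therefore change like those of $\pm x^2\pm y^2\pm z^2$. For index 3 this is the deletion of a small sphere, and for index 2 it is a compression. Indices 0 and 1 give the inverse moves.
\end{proof}

\subsection{A basis of the skein module}
Let $A$ be split of rank $N$. A colored surface $S$ defines a skein $[S]$, by decorating each component of $S_i$ with $e_i$. If $\chi(S_i)\equiv\chi(S_i')\bmod 2$ for all $i$, we put
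\[
u(S,S')=\prod_{i=1}^Nu_i^{(\chi(S_i)-\chi(S_i'))/2}\in\kk^\times .
\]
These scalars satisfy $u(S,S')u(S',S'')=u(S,S'')$. They are also multiplicative under gluing along circles.

\begin{thm}\label{thm:basis}
Let $A$ be split of rank $N$. If $[P_S]=[P_{S'}]$ in $\Bun_N(M,c)$, then $u(S,S')$ is defined and
\begin{equation}\label{eq:relation}
[S]=u(S,S')\,[S'] .
\end{equation}
The colored surfaces and these relations present $\Sk_A(M,c)$. Hence any choice of one colored surface for each element of $\Bun_N(M,c)$ is a basis.
\end{thm}
\begin{proof}
The colorings of $S$ form a basis of $A^{\otimes\pi_0(S)}$. Deleting a sphere of color $i$ lowers $\chi(S_i)$ by 2, and the sphere relation reads $[S]=u_i[S']$. Compressing a component of color $i$ raises $\chi(S_i)$ by 2. By \eqref{eq:split}, neck-cutting reads $[S]=u_i^{-1}[S']$, whether or not the curve separates. So the defining relations are the instances of \eqref{eq:relation} for single moves. By Proposition~\ref{prop:moves} and the multiplicativity of $u$, they generate exactly the relations \eqref{eq:relation}.

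Now choose representatives $S_\xi$ for $\xi\in\Bun_N(M,c)$. The assignment $[S]\mapsto u(S,S_\xi)\,\xi$, where $\xi=[P_S]$, respects \eqref{eq:relation}. It is inverse to the map $\xi\mapsto[S_\xi]$ from the free module on $\Bun_N(M,c)$.
\end{proof}

\begin{exm}\label{exm:bundles}\leavevmode
\begin{enumerate}[(i)]
\item If $M$ is closed and connected, then $\Bun_N(M,\emptyset)=\Hom(\pi_1(M),G)/G$. This gives Theorem~\ref{thmx:B}.
\item Parallel transport between the two boundary spheres gives $\Bun_N(S^2\times I,\emptyset)\cong G$.
\item Let $c$ consist of $n$ longitudes of $S^1\times B^2$. Then $\Bun_N(S^1\times B^2,c)$ is the set of colorings $(i_1,\dots,i_n)$ with $s_{i_1}\cdots s_{i_n}=1$. The Cayley graph of $G$ is the $N$-regular tree, so these are the returning walks found in \cite[Corollary 4.11 and Remarks 4.26, 4.27]{Goe}.
\end{enumerate}
\end{exm}

\section{Extension to 4-dimensional cobordisms}
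We first derive constraints that hold for every extension, however it is constructed. We then construct extensions by a state sum and prove Theorem~\ref{thmx:A}.

\subsection{Pairings and uniqueness}
A 2-morphism $W\colon M\to M'$ of $\cob_{2,3,4}$ is a 4-dimensional cobordism with corners, with $\partial W=M\cup(\partial M\times I)\cup M'$, up to diffeomorphism relative to the boundary. Let $\mathsf C$ be either $\cob_{2,3,3+k/4}$ or a symmetric monoidal sub-bicategory of $\cob_{2,3,4}$ containing all mapping cylinders $W_\varphi$. All structure 2-cells of $\mathsf C$ are mapping cylinders. Hence an extension of $\AFK_A$ to $\mathsf C$ amounts to linear maps
\[
Z(W)\colon\Sk_A(M',c)\to\Sk_A(M,c),
\]
for all $W\colon M\to M'$ in $\mathsf C$ and all $c$, with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item $Z(W_\varphi)=\varphi_*^{-1}$.
\item $Z(W_2\circ W_1)=Z(W_1)\circ Z(W_2)$ for vertical composites.
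\item $Z(W_1\cup W_2)(x_1\cup x_2)=Z(W_1)(x_1)\cup Z(W_2)(x_2)$ for horizontal composites and disjoint unions.
\end{enumerate}
Indeed, gluing $W$ to the identity of a collar shows that $Z(W)$ is a bimodule map. Property (E3) is the naturality of the structure isomorphisms of $\AFK_A$, and their coherence conditions are unchanged.

We call $\lambda=Z(B^4)(\emptyset)\in\kk$ the \emph{parameter} of $Z$, where $B^4\colon\emptyset\to S^3$ is the 0-handle. The $l$-handle is the cobordism
\[
H_l\colon\alpha_l=S^{l-1}\times B^{4-l}\longrightarrow\beta_l=B^l\times S^{3-l},\qquad \delta_l=\partial\alpha_l=\partial\beta_l .
\]
For $l\geq1$ let $D_l=S^{l-1}\times B^{5-l}\colon\emptyset\to\alpha_l\cup_{\delta_l}\alpha_l$, built from a 0-handle and an $(l-1)$-handle.

The next proposition is the converse of Walker's inductive construction \cite{Wal}. The idea is well known; compare \cite[Proposition 3.4.19]{Lur} and Ha\"ioun's uniqueness theorem \cite{Hai}. We prove it because we may only use handles of index $\leq k$.

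\begin{prop}\label{prop:pairing}
Let $Z$ be an extension of $\AFK_A$ to $k$-handlebodies, let $1\leq l\leq k$, and let $c\subset\delta_l$.
\begin{enumerate}[(i)]
\item The module $X=\Sk_A(\alpha_l,c)$ is finitely generated and projective, and $p_l(y,x)=Z(D_l)(y\cup x)$ is a perfect pairing on it.
\item For $y\in X$ and $z\in\Sk_A(\beta_l,c)$, we have $p_l\bigl(y,Z(H_l)(z)\bigr)=\lambda\,\ev(y\cup z)$.
\item The parameter $\lambda$ is a unit, and it determines $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Regard $\alpha_l\times I$ as a cobordism $D_l'\colon\alpha_l\sqcup\alpha_l\to\delta_l\times I$. It consists of a 1-handle joining the two copies of $\alpha_l$ and an $l$-handle attached along the connected sum of their core spheres. Write $Z(D_l')(c\times I)=\sum_ax_a\otimes y_a\in X\otimes X$, and consider the composite
\[
\alpha_l\xrightarrow{\ D_l\ }\alpha_l\sqcup(\alpha_l\cup_{\delta_l}\alpha_l)\xrightarrow{\ D_l'\ }(\delta_l\times I)\cup_{\delta_l}\alpha_l\cong\alpha_l .
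\]
The 1-handle of $D'_l$ cancels the 0-handle of $D_l$. The $(l-1)$-handle of $D_l$ then changes $\alpha_l$ into $\alpha_l\#(S^{l-1}\times S^{4-l})$. The $l$-handle is attached along the connected sum of the core of $\alpha_l$ with $S^{l-1}\times\{*\}$. This sphere meets the belt sphere $\{*\}\times S^{4-l}$ once, so these two handles cancel as well. Thus the composite is $l$-equivalent to a mapping cylinder. By (E1)--(E3),
\[
\theta\colon X\to X,\qquad x\mapsto\sum_ap_l(y_a,x)\,x_a
\]
is an automorphism. Hence $x=\sum_ap_l(y_a,x)\,\theta^{-1}(x_a)$ for all $x$. By the dual basis lemma, $X$ is finitely generated and projective. The same equation shows that $x\mapsto p_l(-,x)$ is a split injection $X\to X^*$. It is an isomorphism because $X$ and $X^*$ have the same rank at every prime.

(ii) Follow $D_l$ by the handle $H_l$, attached to the second copy of $\alpha_l$. This handle cancels the $(l-1)$-handle. What remains is the 0-handle followed by a diffeomorphism $S^3\cong\alpha_l\cup\beta_l$. Now apply $Z$ and evaluate on $y\cup z$, using that diffeomorphisms fix the empty skein.

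(iii) For $l=1$ and $c=\emptyset$ we have $X\cong\kk$ and $p_1(\emptyset,\emptyset)=\lambda^2$. So $\lambda$ is a unit by (i). We have $Z(H_0)=\lambda\,\ev$. The maps $Z(H_0)$ and $Z(H_{l-1})$ determine $p_l$, which determines $Z(H_l)$ by (i) and (ii). Every 2-morphism is a composite of handle attachments and mapping cylinders, so $\lambda$ determines $Z$.
\end{proof}

Part (ii) is the recursion that defines the handle maps in \cite[Construction 3.4]{Goe}. The extensions below therefore agree with those of \cite{Goe} in the cases treated there.

\subsection{Extending bundles over cobordisms}
\begin{defn}
For $k\in\{2,3,4\}$, let $\hcob_k\subset\cob_{2,3,4}$ consist of all objects, all 1-morphisms, and those $W\colon M\to M'$ with
\[
H_j(W,M';\ZZ/2)=0\quad\text{for all }j<4-k .
\]
\end{defn}
This condition holds for mapping cylinders. It is preserved by vertical composition, by the exact sequence of a triple. It is preserved by horizontal composition and disjoint union, by the Mayer--Vietoris sequence. Seen from $M'$, an $l$-handle is a cell of dimension $4-l$. Hence $\hcob_k$ is a symmetric monoidal sub-bicategory through which $\cob_{2,3,3+k/4}\to\cob_{2,3,4}$ factors.

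For a bundle $P$ on $M'$, let $\Ext(W,P)$ be the groupoid of \emph{extensions} of $P$, that is, of bundles $Q$ on $W$ with an isomorphism $P\cong Q|_{M'}$. The proof of the next lemma uses that $G$ is residually a finite 2-group \cite{Gru}, together with an argument in the style of Stallings \cite{Sta}.

\begin{lem}\label{lem:rigid}
Let $W\colon M\to M'$ be a cobordism and $P$ a bundle on $M'$.
\begin{enumerate}[(i)]
\item If $W$ lies in $\hcob_2$, then $\Ext(W,P)$ has at most one isomorphism class and no nontrivial automorphisms.
\item If $N=1$ and $\Ext(W,P)$ is nonempty, then its isomorphism classes form a torsor for $H^1(W,M';\ZZ/2)$, and each automorphism group is $H^0(W,M';\ZZ/2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (ii) is the classification of double covers. For (i), the hypothesis says that $M'\to W$ is bijective on components and surjective on $H_1(-;\ZZ/2)$. We may thus assume that both are connected and nonempty. An automorphism of a bundle on $W$ that is the identity over one point is the identity. Fix a point of $P$. An extension is then determined up to isomorphism by its holonomy. So we must show that two homomorphisms $\rho,\rho'\colon\pi_1(W)\to G$ that agree on $\pi_1(M')$ are equal.

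Let $q\colon G\to L$ be a homomorphism to a finite 2-group. Let $\Gamma\subset L\times L$ be the image of $(q\rho,q\rho')$, and let $\Gamma'\subset\Gamma$ be the image of $\pi_1(M')$. If $\Gamma'\neq\Gamma$, then $\Gamma'$ lies in a maximal subgroup of the 2-group $\Gamma$, which has index 2. This gives a nonzero homomorphism $\pi_1(W)\to\ZZ/2$ vanishing on $\pi_1(M')$, contrary to the hypothesis. Hence $\Gamma=\Gamma'$ lies in the diagonal, and $q\rho=q\rho'$.

It remains to see that such maps $q$ separate the elements of $G$. Let $s_{i_1}\cdots s_{i_n}$ be a nonempty word without adjacent equal letters. Consider the quotient of $\mathbb F_2\langle X_1,\dots,X_N\rangle$ by all $X_i^2$ and all monomials of degree $>n$. Its elements with constant term 1 form a finite 2-group, and $s_i\mapsto1+X_i$ defines a homomorphism to this group. The image of our word has degree $n$ part $X_{i_1}\cdots X_{i_n}\neq0$.
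\end{proof}

Let $S\subset M'$ be a colored surface with boundary $c$, and let $Q\in\Ext(W,P_S)$. Parallel transport along $\partial M\times I$ identifies $Q|_{\partial M}$ with $P_c$, so $Q|_M$ defines an element of $\Bun_N(M,c)$. We choose a colored surface $S_Q\subset M$ representing it.

\begin{lem}\label{lem:parity}
We have $\chi(S_i)\equiv\chi((S_Q)_i)\bmod2$ for every color $i$.
\end{lem}
\begin{proof}
By construction, $Q|_{\partial W}$ is isomorphic to the bundle of $S_Q\cup(c\times I)\cup S$. By Lemma~\ref{lem:realize}, this surface bounds a colored hypersurface $V\subset W$. Since $V_i$ is a compact 3-manifold, $\chi(S_i)+\chi((S_Q)_i)=\chi(\partial V_i)=2\chi(V_i)$.
\end{proof}

\subsection{The state sum}
\begin{con}[Extension for split algebras]\label{con:statesum}
Let $A$ be split of rank $N$ and let $\lambda\in\kk^\times$. Assume one of the following:
\[
\text{(a) }k=2;\qquad\text{(b) }k=3\text{ and }N=1;\qquad\text{(c) }k=4,\ N=1\text{ and }2\in\kk^\times .
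\]
For $W\colon M\to M'$ in $\hcob_k$ and a colored surface $S\subset M'$, define
\begin{equation}\label{eq:statesum}
Z_\lambda(W)[S]=\lambda^{\chi(W)-\chi(M')}\sum_{[Q]\in\pi_0\Ext(W,P_S)}\frac{u(S,S_Q)}{|\Aut(Q)|}\,[S_Q].
\end{equation}
By Lemma~\ref{lem:rigid}, the sum is finite. The denominators are 1 in cases (a) and (b), and powers of 2 in case (c). By Lemma~\ref{lem:parity}, the numerators are defined.
\end{con}

\begin{prop}\label{prop:statesum}
Formula \eqref{eq:statesum} defines an extension of $\AFK_A$ to $\hcob_k$ with parameter $\lambda$.
\end{prop}
\begin{proof}
\textbf{Well-definedness.} By \eqref{eq:relation}, the element $u(S,S_Q)[S_Q]$ does not depend on the choice of $S_Q$. An isomorphism $P_S\cong P_{S'}$ relative to the boundary identifies $\Ext(W,P_S)$ with $\Ext(W,P_{S'})$ and preserves the classes of the restrictions to $M$. Hence $Z_\lambda(W)[S]=u(S,S')\,Z_\lambda(W)[S']$. By Theorem~\ref{thm:basis}, $Z_\lambda(W)$ is a well-defined linear map. It depends only on the diffeomorphism class of $W$ relative to the boundary, and $Z_\lambda(B^4)(\emptyset)=\lambda$.

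The exponent $\chi(W)-\chi(M')$ vanishes on mapping cylinders and is additive under both compositions and disjoint union. We may therefore set $\lambda=1$ for the rest of the proof.

\smallskip\noindent\textbf{Mapping cylinders.} Over $W_\varphi$ there is a unique extension $Q$, it has no nontrivial automorphisms, and we can take $S_Q=\varphi^{-1}(S)$. This gives (E1).

\smallskip\noindent\textbf{Vertical composition.} Let $W_1\colon M\to M'$, $W_2\colon M'\to M''$ and $S\subset M''$. By the multiplicativity of $u$,
\[
Z_1(W_1)Z_1(W_2)[S]=\sum_{[Q_2]}\sum_{[Q_1]}\frac{u(S,S_{Q_1\cup Q_2})}{|\Aut(Q_1)|\,|\Aut(Q_2)|}\,[S_{Q_1\cup Q_2}],
\]
where $Q_2\in\Ext(W_2,P_S)$ and $Q_1\in\Ext(W_1,Q_2|_{M'})$. Fix $Q_2$. The group $\Aut(Q_2)$ acts on the classes $[Q_1]$ by changing the gluing along $M'$. Its orbits are the classes in $\Ext(W_2\circ W_1,P_S)$ that restrict to $[Q_2]$. Restriction to $W_2$ gives an exact sequence
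\[
1\to\Aut(Q_1)\to\Aut(Q_1\cup Q_2)\to\mathrm{Stab}[Q_1]\to1 .
\]
So the weights $|\Aut(Q_1)|^{-1}|\Aut(Q_2)|^{-1}$ along an orbit add up to $|\Aut(Q_1\cup Q_2)|^{-1}$. This gives (E2).

\smallskip\noindent\textbf{Horizontal composition.} Let $W=W_1\cup_{\Sigma\times I}W_2$, with $\Sigma=\emptyset$ allowed. Let $S^1$ and $S^2$ be colored surfaces in the outgoing boundaries of $W_1$ and $W_2$ that meet $\Sigma$ in the same curves. If the two colorings of these curves differ, both sides of (E3) vanish, since \eqref{eq:statesum} preserves boundary colorings. Otherwise put $S=S^1\cup S^2$. Over $\Sigma\times I$, parallel transport identifies every extension uniquely with the product bundle. Restriction is therefore an equivalence
\[
\Ext(W,P_S)\simeq\Ext(W_1,P_{S^1})\times\Ext(W_2,P_{S^2}).
\]
For $Q=(Q_1,Q_2)$ we can take $S_Q=S^1_{Q_1}\cup S^2_{Q_2}$. Since $u$ is multiplicative under gluing, this gives (E3).
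\end{proof}

\begin{thm}\label{thm:existence}
Let $A$ be any strongly separable commutative Frobenius algebra over $\kk$, and let $\lambda\in\kk^\times$. Then $\AFK_A$ has an extension $Z_\lambda$ to $\hcob_2$ with parameter $\lambda$. After a change of scalars as in Lemma~\ref{lem:splitting}, it is given by \eqref{eq:statesum}.
\end{thm}
\begin{proof}
We may assume that $A$ has constant rank. Choose a faithfully flat $\kk\to\kk'$ and a splitting of $A\otimes\kk'$. Let $Z'$ be the extension of $\AFK_{A\otimes\kk'}$ with parameter $\lambda$ from Proposition~\ref{prop:statesum}. Put $\kk''=\kk'\otimes_\kk\kk'$. By faithful flatness, the diagram
\begin{equation}\label{eq:descent}
X\to X\otimes\kk'\rightrightarrows X\otimes\kk''
\end{equation}
is an equalizer for every $\kk$-module $X$ \cite[Tag 023M]{Stacks}.

The two maps $\kk'\to\kk''$ give two splittings of $A\otimes\kk''$. Using Lemma~\ref{lem:basechange}, they also give two base changes
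\[
\Sk_A(M',c)\otimes\kk''\to\Sk_A(M,c)\otimes\kk''
\]
of $Z'(W)$. These are the maps \eqref{eq:statesum} for the two splittings. Over a local ring a splitting is unique up to order, since it consists of the primitive idempotents. Moreover, \eqref{eq:statesum} does not depend on the numbering of the colors. So the two base changes agree after localization at every prime of $\kk''$, and hence they agree.

It follows from \eqref{eq:descent} that $Z'(W)$ maps the submodule $\Sk_A(M',c)$ into $\Sk_A(M,c)$. Let $Z_\lambda(W)$ be this restriction. Properties (E1)--(E3) are inherited from $Z'$.
\end{proof}

Together with Proposition~\ref{prop:pairing}, we obtain the following.
\begin{cor}
If $A$ is strongly separable, the pairing $p_2$ on $\Sk_A(S^1\times B^2,c)$ is perfect for every boundary condition $c$.
\end{cor}

\begin{rmk}
For $N\geq2$, the groupoids $\Ext(W,P)$ are finite for all $P$ exactly when $W$ lies in $\hcob_2$. To see this, let $P$ be trivial. If $H_0(W,M';\ZZ/2)\neq0$, the automorphism group of the trivial extension contains $G$. Otherwise, a nonzero class in $H^1(W,M';\ZZ/2)$ gives a different extension for each of the infinitely many involutions in $G$.
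\end{rmk}

\subsection{The classification}
\begin{thm}\label{thm:classification}
The theory $\AFK_A$ extends to $k$-handlebodies if and only if
\begin{enumerate}[(i)]
\item $A$ is strongly separable, for $k=2$;
\item $A$ has rank one, for $k=3$;
\item $A$ has rank one and $2\in\kk^\times$, for $k=4$.
\end{enumerate}
In these cases the extensions are exactly the $Z_\lambda$ with $\lambda\in\kk^\times$.
\end{thm}
\begin{proof}
For $k=2$, existence is Theorem~\ref{thm:existence}. An algebra of rank one is split by $e_1=1$, so for $k=3,4$ existence is Proposition~\ref{prop:statesum}. The last statement then follows from Proposition~\ref{prop:pairing}(iii). It remains to prove necessity. Let $Z$ be an extension to $k$-handlebodies.

\smallskip\noindent\textbf{2-handles.} We follow \cite[Proposition 3.30]{Goe}. Let $c$ consist of two longitudes. Decorating the standard annulus gives an isomorphism $A\cong\Sk_A(S^1\times B^2,c)$ \cite[Example 3.25]{Goe}. Two annuli with decorations $a$ and $b$ glue to a torus $S^1\times S^1\subset S^1\times S^2$ with decoration $ab$. Neck-cutting along a disk in $\{*\}\times S^2$ turns it into a sphere that bounds a ball and has decoration $Hab$. Hence
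\[
p_2(a,b)=\mu\,\varepsilon(Hab),\qquad\text{where }\mu=Z(D_2)(\emptyset).
\]
Both $p_2$ and $\varepsilon\circ m$ are perfect, so multiplication by $\mu H$ is bijective. Thus $H$ is invertible.

\smallskip\noindent\textbf{3-handles.} If $k\geq3$, then $Z$ restricts to 2-handlebodies, so $A$ is strongly separable. Pass to a nonzero factor of $\kk$ over which $A$ has constant rank $N$, and choose $\kk'$ as in Lemma~\ref{lem:splitting}. By Proposition~\ref{prop:pairing}(i), the $\kk'$-module $\Sk_A(S^2\times I,\emptyset)\otimes\kk'$ is finitely generated. By Theorem~\ref{thm:basis} and Example~\ref{exm:bundles}(ii), it is free on the set $G_N$. So $G_N$ is finite, which forces $N=1$.

\smallskip\noindent\textbf{4-handles.} If $k=4$, then $A$ has rank one. By uniqueness, the restriction of $Z$ to 3-handlebodies is given by \eqref{eq:statesum}. For the 3-handlebody $D_4=S^3\times I$, Lemma~\ref{lem:rigid}(ii) gives
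\[
p_4(\emptyset,\emptyset)=\bigl|H^1(S^3\times I,S^3\times\partial I;\ZZ/2)\bigr|=2 .
\]
Since $p_4$ is a perfect pairing on $\Sk_A(S^3)\cong\kk$, we conclude that $2\in\kk^\times$.
\end{proof}

\section{Computation of the invariants}
Throughout this section, $A$ is strongly separable. An identity between elements of $\kk$-modules can be checked after the faithfully flat change of scalars in Lemma~\ref{lem:splitting}, and we will do so without further comment.

\subsection{The invariant of a 2-handlebody}
Let $W\colon\emptyset\to\partial W$ be a connected 4-dimensional 2-handlebody. It is obtained from its boundary by attaching handles of index $\geq2$. Hence $\partial W$ is connected and $\iota\colon\pi_1(\partial W)\to\pi_1(W)$ is surjective. Define the normal subgroup
\[
K_N(W)=\bigcap_{\rho\colon\pi_1(W)\to G_N}\ker(\rho\circ\iota)\ \subset\ \pi_1(\partial W).
\]
It contains $\ker\iota$ and is determined by it.

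\begin{thm}\label{thm:invariant}
Let $A$ be strongly separable of rank $N$, and let $W$ be a connected 4-dimensional 2-handlebody.
\begin{enumerate}[(i)]
\item After splitting $A$, we have $Z_\lambda(W)[S]=\lambda^{\chi(W)}\prod_iu_i^{\chi(S_i)/2}$ if $\rho_S$ factors through $\pi_1(W)$, and $Z_\lambda(W)[S]=0$ otherwise. In the first case every $\chi(S_i)$ is even.
\item Let $W'$ be another connected 2-handlebody, with an identification $\partial W'=\partial W$. Then
\[
Z_\lambda(W)=Z_\lambda(W')\quad\Longleftrightarrow\quad\lambda^{\chi(W)}=\lambda^{\chi(W')}\ \text{ and }\ K_N(W)=K_N(W').
\]
\end{enumerate}
\end{thm}
\begin{proof}
The bundle $P_S$ extends over $W$ if and only if $\rho_S$ factors through $\pi_1(W)$. Since $\chi(\partial W)=0$ and $S_Q=\emptyset$, part (i) follows from \eqref{eq:statesum} and Lemmas~\ref{lem:rigid} and~\ref{lem:parity}.

For (ii), note that the value on the empty skein is $\lambda^{\chi(W)}$. Every homomorphism $\pi_1(\partial W)\to G_N$ is conjugate to some $\rho_S$, and the nonzero values in (i) are units. So the two functionals agree if and only if $\lambda^{\chi(W)}=\lambda^{\chi(W')}$ and the same homomorphisms factor through $\pi_1(W)$ and $\pi_1(W')$. These homomorphisms determine $K_N(W)$ by definition. Conversely, since $\ker\iota\subset K_N(W)$, they are exactly the homomorphisms that vanish on $K_N(W)$.
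\end{proof}

\begin{cor}
Let $Z$ be any extension of any $\AFK_A$ to 2-handlebodies. Let $W$ and $W'$ be connected 2-handlebodies with identified boundaries. Then $Z(W)=Z(W')$ in each of the following cases.
\begin{enumerate}[(i)]
\item The identification extends to a homotopy equivalence $W\to W'$, for example to a diffeomorphism or a homeomorphism.
\item $\chi(W)=\chi(W')$ and $H_1(W;\ZZ/2)=H_1(W';\ZZ/2)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:classification}, $A$ is strongly separable and $Z=Z_\lambda$. We may assume that the rank is constant and apply Theorem~\ref{thm:invariant}(ii). In case (i), the Euler characteristics and the kernels of $\iota$ agree. In case (ii), neither fundamental group has a nontrivial finite 2-group as a quotient. Since $G_N$ is residually a finite 2-group, $K_N(W)=\pi_1(\partial W)=K_N(W')$.
\end{proof}

\begin{rmk}
The conjugates of $s_3$ by distinct powers of $s_1s_2$ generate a free product. So every $G_N$ embeds in $G_3$, and $K_N(W)=K_3(W)$ for $N\geq3$. Algebras of rank 3 therefore distinguish every pair of 2-handlebodies that is distinguished in any rank with the same $\lambda$.
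\end{rmk}

\subsection{The Kirby color}
Let $c\subset\delta_2$ consist of $n$ longitudes of $\alpha_2=S^1\times B^2$, and let $\mathsf M\in\Sk_A(\beta_2,c)$ be the union of $n$ undecorated meridional disks. The Kirby color of \cite[Definition 3.32]{Goe} is $Z_1(H_2)(\mathsf M)\in\Sk_A(\alpha_2,c)$. It is regarded as an element $\omega_n\in A^{\otimes n}$ through abstract evaluation \cite[Proposition 3.33]{Goe}. This is the injective map $\Sk_A(\alpha_2,c)\to A^{\otimes n}$ which, on a union of decorated annuli, places $\Delta(a)$ on the two boundary circles of an annulus with decoration $a$.

\begin{thm}\label{thm:kirby}
If $A$ is split, then
\begin{equation}\label{eq:kirbysplit}
\omega_n=\sum_{s_{i_1}\cdots s_{i_n}=1}e_{i_1}\otimes\dots\otimes e_{i_n}.
\end{equation}
For every strongly separable $A$, the element $\omega_n$ is an idempotent of $A^{\otimes n}$, and
\begin{equation}\label{eq:kirby}
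\omega_n=\sum_\pi\prod_{B\in\pi}(-1)^{|B|/2-1}C_{|B|/2-1}\,E_B ,
\end{equation}
where $\pi$ runs over the noncrossing partitions of $\{1,\dots,n\}$ into blocks of even size.
\end{thm}
\begin{proof}
We may assume that $A$ is split. The skein $\mathsf M$ is the sum of its colorings. The bundle of the coloring $S$ with colors $(i_1,\dots,i_n)$ extends over the ball $H_2$ if and only if $s_{i_1}\cdots s_{i_n}=1$. In that case there is a planar matching $F\subset B^2$ whose arcs join equal colors, as in the proof of Lemma~\ref{lem:realize}. The extension $Q$ is the bundle of $B^2\times F$, and we can take $S_Q=S^1\times F$. An arc of color $i$ replaces two disks by an annulus, so it contributes $u_i$ to $u(S,S_Q)$. The abstract evaluation of this annulus is $u_i^{-1}e_i\otimes e_i$. The scalars cancel, which proves \eqref{eq:kirbysplit} and the idempotency.

By \eqref{eq:split}, $E_B$ is the sum of the basis tensors whose colors are constant on $B$. Put $\kappa_{2j}=(-1)^{j-1}C_{j-1}$ and $\kappa_{2j-1}=0$. Comparing coefficients, \eqref{eq:kirby} follows from the identity of integers
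\begin{equation}\label{eq:cumulant}
\mathrm{tr}(s_{i_1}\cdots s_{i_n})=\sum_\pi\prod_{B\in\pi}\kappa_{|B|}.
\end{equation}
Here $\mathrm{tr}\colon\mathbb C[G]\to\mathbb C$ is the coefficient of the identity, and $\pi$ runs over the noncrossing partitions on whose blocks the colors are constant.

The generators of the factors of a free product are freely independent with respect to $\mathrm{tr}$ \cite[Lecture 5]{NS}. Speicher's moment-cumulant formula and the vanishing of mixed free cumulants \cite[Lecture 11]{NS} therefore state that \eqref{eq:cumulant} holds when the $\kappa_r$ are the free cumulants of a single $s_i$. The series $R(w)=1+\sum_{r\geq1}\kappa_rw^r$ of these cumulants is determined by $R(zf(z))=f(z)$ \cite[Lecture 12]{NS}, where $f(z)=\sum_{r\geq0}\mathrm{tr}(s_i^r)z^r=(1-z^2)^{-1}$. Since $f^2-f=(zf)^2$, we get $R^2-R=w^2$. Thus
\[
R(w)=\tfrac12\bigl(1+\sqrt{1+4w^2}\bigr)=1+\sum_{j\geq1}(-1)^{j-1}C_{j-1}w^{2j},
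\]
as required.
\end{proof}

\begin{exm}
For every strongly separable $A$ we have $\omega_2=\Delta(H^{-1})$ and $\omega_4=E_{12}E_{34}+E_{14}E_{23}-E_{12}E_{23}E_{34}$.
\end{exm}

\begin{exm}
After adjoining $\sqrt\alpha$, the algebra $A_\alpha$ is split by $e_{1,2}=\frac12(1\pm x/\sqrt\alpha)$. By \eqref{eq:kirbysplit}, the coefficient of $x^{z_1}\otimes\dots\otimes x^{z_{2n}}$ in $\omega_{2n}$, for $z\in\{0,1\}^{2n}$ with $2j$ entries equal to 1, is
\[
2^{-2n}\alpha^{-j}\,\mathrm{tr}\prod_{r=1}^{2n}\bigl(s_1+(-1)^{z_r}s_2\bigr).
\]
The two elements $s_1\pm s_2$ anticommute and have squares $2\pm(t+t^{-1})$, where $t=s_1s_2$. Up to the sign of reordering, the trace is the constant term of $(2+t+t^{-1})^{n-j}(2-t-t^{-1})^j$. This is von Szily's sum for the super Catalan number $S(n-j,j)$, in agreement with \cite[Theorem 4.33]{Goe}.
\end{exm}

\subsection{The invariant in examples}
\begin{exm}
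Let $W=S^2\times B^2$, and let $S$ consist of $d$ parallel spheres in $S^2\times S^1$ with colors $i_1,\dots,i_d$. Then $Z_\lambda(W)[S]=\lambda^2u_{i_1}\cdots u_{i_d}$ if $s_{i_1}\cdots s_{i_d}=1$, and it is zero otherwise. For $A_\alpha$ we have $u_i^2=(4\alpha)^{-1}$. There are $\binom{2j}{j}$ trivial words of length $2j$ in $G_2$, and in each of them both letters occur an even number of times. So $2j$ undecorated spheres have the value $\lambda^2(4\alpha)^{-j}\binom{2j}{j}$, as in \cite[Proposition 4.44]{Goe}.
\end{exm}

\begin{exm}
Let $W=S^1\times S^1\times B^2$. Let $\mathsf T\subset\partial W$ be a linear torus that has intersection number $r$ with $\{*\}\times\partial B^2$, and let $\mathsf T^d$ consist of $d$ undecorated parallel copies. For a coloring with product $w\in G_N$, the holonomy of a loop is $w$ raised to its intersection number with $\mathsf T$. All Euler characteristics vanish. So for every strongly separable $A$ of rank $N$,
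\[
Z_\lambda(W)(\mathsf T^d)=\#\bigl\{(i_1,\dots,i_d)\ \big|\ (s_{i_1}\cdots s_{i_d})^r=1\text{ in }G_N\bigr\}.
\]
Let $N=2$ and $r\neq0$. For even $d$ this number is $\binom{d}{d/2}$, which evaluates the cyclic toric cap values in \cite[Proposition 4.51]{Goe}. For odd $d$ it is $0$ if $r$ is odd and $2^d$ if $r$ is even. In particular, the value $0$ listed there for a single undecorated torus requires $r$ to be odd.
\end{exm}

\end{document}
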